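\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\g{\mathfrak{g}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fd{\mathfrak{d}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\TT{\mathbb{T}}
\newcommand\J{\mathcal{J}}
\newcommand\cG{\mathcal{G}}
\newcommand\cO{\mathcal{O}}
\newcommand\Lie{\mathcal{L}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Generalized K\"ahler quotients by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

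\begin{abstract}
We give a short proof of the Lin--Tolman reduction theorems for generalized
complex and generalized K\"ahler manifolds. Both structures come from one
dimension count, made directly over an arbitrary coadjoint orbit. The argument
also computes the types of the reduced structures, and shows that the original
formula for the second type needs two corrections.
\end{abstract}

\maketitle

\section{Introduction}

Generalized complex geometry, due to Hitchin \cite{H03} and Gualtieri
\cite{Gua}, has a counterpart of the symplectic quotient. Lin and Tolman
defined moment maps in this setting. They proved that the reduced spaces of a
generalized complex manifold are generalized complex
\cite[Proposition 3.10]{LT}, and that those of a generalized K\"ahler manifold
$(M,\J_1,\J_2)$ are generalized K\"ahler \cite[Proposition 4.6]{LT}. Related
constructions were found independently in \cite{BCG07,Hu,SX08,Va07}, and were
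later streamlined or extended in \cite{BCG08,Za08,DMS26}.

The usual proof has four stages. One first moves to the zero level of a real
moment map, by taking the product with a coadjoint orbit and applying a
$B$-transform. The generators of the action and the differentials of the moment
map then span an isotropic $\J_1$-invariant bundle $P$, and $\J_1$ descends to
$P^\perp/P$. Since $\J_2$ does not preserve $P$, one next replaces this
subquotient by the isomorphic bundle $P^\perp\cap(\J_1\J_2P)^\perp$. Finally,
one identifies the two resulting structures with reduced Dirac structures in
order to prove that they are integrable.

In this paper we do without the product manifold, the bundle $P$, its
subquotient and the metric model of that subquotient. We work inside the
eigenbundle $L$ of $\J_1$, and regard $\J_2$ as a splitting of $L$ into a
positive and a negative part. In each part we keep the elements which the moment
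map sends into a polarization of the orbit, and we push them down to the
quotient. Definiteness makes the push-down injective, and counting equations
shows that its image is as large as an isotropic subspace can be. This single
count gives the rank, smoothness, nondegeneracy and positivity required in both
theorems. The only nonelementary fact used is that coadjoint orbits of compact
groups are K\"ahler, which \cite{LT} also uses.

Several ingredients are borrowed. The splitting of $L$ is Gualtieri's
\cite{Gua,Gua14}. Intersecting a positive polarization with the tangent bundle
of a level set is the method of Guillemin and Sternberg \cite{GS82} for ordinary
K\"ahler quotients. The two-form which we use to push down combines the
$B$-field of \cite{LT} with the form familiar from symplectic orbit reduction
\cite{KKS78}. Our lemma on brackets is the naturality argument of Sti\'enon and
Xu \cite{SX08}, with a closed two-form added. The closest earlier descriptions
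of the quotient are those of Cavalcanti \cite{Ca06} and Wang \cite{Wa17}, who
treat the positive and negative parts separately, starting from the reduced
Courant algebroid and its metric. The general theories cited above also cover
quotients which are not Hamiltonian; we do not consider those.

We prove every assertion of the two propositions of \cite{LT} as stated there,
with one necessary exception. The formula for the type of the second reduced
structure is false in general. We prove the correct formula under the same
hypotheses. It agrees with the original one in the cases which \cite{LT} uses to
construct bi-Hermitian structures.

The paper is arranged as follows.

Section 2 describes the push-down and its effect on the Courant bracket.

Section 3 contains the dimension count and the generalized complex quotient.

Section 4 obtains the generalized K\"ahler quotient from the same count, and
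computes its types.

Section 5 shows by example that both corrections to the type formula are needed.

\section{The Courant bracket}

Given a manifold $M$, write $\TT M=T_\C M\oplus T^*_\C M$, and let $\pi$ be the
projection to $T_\C M$. This bundle carries a symmetric bilinear form and a
Hermitian form,
$$
\langle X+\alpha,Y+\beta\rangle=\alpha(Y)+\beta(X),
\qquad (u,v)=\langle u,\ol v\rangle .
$$
The word {\bf isotropic} and the symbol $\perp$ always refer to the bilinear
form. An isotropic subspace has dimension at most $\dim M$. A {\bf definite
splitting} of a subspace or subbundle is a decomposition $\ell_+\oplus\ell_-$
such that $(\ell_+,\ell_-)=0$ and $\pm(\cdot,\cdot)$ is positive definite on
$\ell_\pm$. A subspace has a definite splitting exactly when the Hermitian form
is nondegenerate on it.

We write the {\bf Courant bracket} as
$$
[X+\alpha,Y+\beta]=[X,Y]+\Lie_X\beta-\iota_Yd\alpha ,
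$$
and call a subbundle {\bf involutive} if its sections are closed under it.
Cartan's formulas give
$$
[u,v]+[v,u]=d\langle u,v\rangle,\qquad
\pi(u)\langle v,w\rangle=\langle[u,v],w\rangle+\langle v,[u,w]\rangle .
$$
So on sections of an isotropic subbundle this bracket agrees with the
skew-symmetric one used in \cite{LT}, and $\langle[u,v],w\rangle$ is
alternating.

Let $Z\subset M$ be a closed submanifold, $q\colon Z\to N$ a surjective
submersion, and $F$ a closed complex two-form on $Z$. For $z\in Z$, call
$u=X+\alpha\in\TT_zM$ {\bf projectable} if $X$ is tangent to $Z$ and
$$
\alpha|_Z+\iota_XF=q^*\beta
$$
for some covector $\beta$ at $q(z)$. Here $|_Z$ denotes pull-back to $Z$. The
{\bf push-down} of $u$ is then $r(u)=q_*X+\beta\in\TT_{q(z)}N$. Since $F$ is
skew, projectable elements satisfy
\begin{equation}\label{forms}
\langle ru,rv\rangle=\langle u,v\rangle,\qquad
(ru,rv)=(u,v)+(F-\ol F)(\pi u,\ol{\pi v}).
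\end{equation}

\begin{lemma}\label{bracket}
Let $A\subset\TT M$ and $D\subset T_\C Z$ be involutive subbundles. Suppose that
$A'=\{u\in A_z\mid z\in Z,\ \pi u\in D\}$ is a vector bundle of projectable
elements, and that $r$ maps each fiber $A'_z$ onto the fiber at $q(z)$ of a
subbundle $\wt A\subset\TT N$. Then $\wt A$ is involutive.
\end{lemma}

\begin{proof}
Let $w_j=Y_j+\beta_j$, for $j=1,2$, be sections of $\wt A$. Lift them through
the bundle surjection $A'\to q^*\wt A$, and extend the lifts in any way to
sections $u_j=X_j+\alpha_j$ of $A$. Along $Z$, the field $X_j$ lies in $D$ and
is $q$-related to $Y_j$. Hence $[X_1,X_2]$ lies in $D$ and is $q$-related to
$[Y_1,Y_2]$. Since $q^*\beta_j=\alpha_j|_Z+\iota_{X_j}F$ and $dF=0$,
\begin{align*}
q^*(\Lie_{Y_1}\beta_2-\iota_{Y_2}d\beta_1)
&=(\Lie_{X_1}\alpha_2-\iota_{X_2}d\alpha_1)|_Z
  +\Lie_{X_1}\iota_{X_2}F-\iota_{X_2}\Lie_{X_1}F\\
&=(\Lie_{X_1}\alpha_2-\iota_{X_2}d\alpha_1)|_Z+\iota_{[X_1,X_2]}F .
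\end{align*}
Thus along $Z$ the bracket $[u_1,u_2]$ lies in $A'$ and pushes down to
$[w_1,w_2]$.
\end{proof}

\section{Generalized complex structures}

A {\bf generalized complex structure} on $M$ is an endomorphism $\J$ of
$TM\oplus T^*M$ which preserves $\langle\cdot,\cdot\rangle$, has square $-1$,
and has an involutive $i$-eigenbundle $L$. Equivalently, it is an involutive
isotropic subbundle $L\subset\TT M$ of rank $\dim M$ on which the Hermitian form
is nondegenerate. Indeed, $L=L^\perp$, so the radical of that form is
$L\cap\ol L$. The {\bf type} of $\J$ at a point is the codimension of $\pi(L)$
in $T_\C M$; it equals the dimension of $\ker(\pi|_L)=\pi(L)^0$, the annihilator
of $\pi(L)$. For a closed real two-form $B$, the {\bf $B$-transform} of $L$ is
its image under $e^B(X+\alpha)=X+\alpha+\iota_XB$. It is {\bf exact} if $B$ is.

\begin{definition}[\cite{LT}]
Suppose that a compact Lie group $G$ acts on $M$ and preserves $\J$. An
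equivariant map $\mu=f+ih\colon M\to\g^*_\C$, with $f$ and $h$ real, is a
{\bf generalized moment map} if $\xi_M-i\,d\mu^\xi$ is a section of $L$ for
every $\xi\in\g$.
\end{definition}

We extend $\xi_M$, $f^\xi$ and $h^\xi$ complex linearly to $\xi\in\g_\C$.
Because $L$ is isotropic,
\begin{equation}\label{moment}
\alpha(\xi_M)=i\,d\mu^\xi(X)=i\,df^\xi(X)-dh^\xi(X)
\qquad\text{for all } X+\alpha\in L .
\end{equation}

Fix $a\in\g^*$, with stabilizer $K$ and coadjoint orbit $\cO$, and put
$$
c=\tfrac12(\dim G+\dim K).
$$
Let $\omega$ be the Kirillov--Kostant form on $\cO$, so that
$\omega(\xi_\cO,U)=U(\xi)$ for tangent vectors $U\in T_b\cO\subset\g^*$. If $G$
is connected, there is a unique invariant complex structure on $\cO$ for which
$\omega$ is a K\"ahler form \cite[Chapter 8]{Be87}. In general we apply this to
each component of $\cO$; by uniqueness the result is $G$-invariant. Therefore
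$$
T_\C\cO=T_+\oplus T_-,\qquad T_-=\ol{T_+},
$$
where $T_\pm$ is invariant, involutive and Lagrangian, and
$\pm i\,\omega(U,\ol U)>0$ for nonzero $U\in T_\pm$. The fibers of $T_\pm$ have
codimension $c$ in $\g^*_\C$.

From now on, assume that $G$ acts freely on $Z=f^{-1}(\cO)$. At each point of
$Z$,
\begin{equation}\label{onto}
df(\pi(L))=\g^*_\C .
\end{equation}
To see this, note that the definition of $\mu$ gives $\J df^\xi=-\xi_M-dh^\xi$.
If $df^\xi$ annihilates $\pi(L)$, then it lies in $L$, so $\J df^\xi=i\,df^\xi$
has no vector part. Hence $\xi_M$ vanishes at the point, and $\xi=0$.

It follows that $Z$ is a closed submanifold of codimension $\dim K$, and that
$$
L'=\{u\in L_z\mid z\in Z,\ \pi u\in T_\C Z\}
$$
is a vector bundle. The {\bf quotient} $M_a=Z/G$ is a manifold of dimension
$\dim M-2c$.

Choose a connection $\theta\in\Omega^1(Z,\g)$ on $q\colon Z\to M_a$. Pairing it
with $h$ gives an invariant one-form $h\cdot\theta$. We define the push-down $r$
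by means of the closed invariant form
$$
F=d(h\cdot\theta)+i\,f^*\omega
$$
on $Z$. It satisfies $\iota_{\xi_M}F=-dh^\xi+i\,df^\xi$. So \eqref{moment} says
that $\alpha|_Z+\iota_XF$ annihilates every $\xi_M$ whenever $X+\alpha\in L'$.
In other words, \emph{every element of $L'$ is projectable}. Moreover,
$r(gu)=r(u)$ for all $g\in G$.

The next lemma is the heart of the paper.

\begin{lemma}\label{count}
Given $z\in Z$ and a definite splitting $L_z=\ell_+\oplus\ell_-$, let
$$
\ell'_\pm=\{u\in\ell_\pm\mid df(\pi u)\in T_\pm\}\subset L'_z .
$$
Then $\ell'_\pm$ has codimension $c$ in $\ell_\pm$, and $r$ is injective on it.
The space $r(L'_z)$ is isotropic of dimension $\dim M_a$, and has the definite
splitting
$$
r(L'_z)=r(\ell'_+)\oplus r(\ell'_-).
$$
\end{lemma}

\begin{proof}
By \eqref{forms}, the space $r(L'_z)$ is isotropic, and
$$
(ru,rv)=(u,v)+2i\,\omega\bigl(df(\pi u),\ol{df(\pi v)}\bigr).
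$$
Both terms on the right vanish if $u\in\ell'_+$ and $v\in\ell'_-$. If $u=v$ is a
nonzero element of $\ell'_\pm$, the first term has sign $\pm$, and the second
has that sign or is zero. So $r$ is injective on $\ell'_+$ and on $\ell'_-$, and
their images form a definite splitting of a subspace of $r(L'_z)$. Each
$\ell'_\pm$ is cut out of $\ell_\pm$ by $c$ linear equations. Therefore
$$
\dim M-2c\ \le\ \dim\ell'_++\dim\ell'_-\ \le\ \dim r(L'_z)\ \le\ \dim M_a .
$$
The two ends are equal, so equality holds throughout.
\end{proof}

This gives the first reduction theorem.

\begin{proposition}\label{complex}
Let $\mu=f+ih$ be a generalized moment map for an action of a compact Lie group
$G$ on $(M,\J)$, and suppose that the action on $Z=f^{-1}(\cO)$ is free. Then
$\wt L=r(L')$ defines a generalized complex structure $\wt\J$ on $M_a$. It is
independent of $\theta$ if $\mu$ is real, and independent of $\theta$ up to an
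exact $B$-transform in general. For every $z\in Z$,
$$
\type(\wt\J)_{q(z)}=\type(\J)_z .
$$
\end{proposition}

\begin{proof}
Each $L_z$ has a definite splitting. By Lemma~\ref{count}, the invariant map $r$
has constant rank $\dim M_a$ on $L'$, so its image is a subbundle
$\wt L\subset\TT M_a$. By the same lemma, $\wt L$ is isotropic and the Hermitian
form is nondegenerate on it. It is involutive by Lemma~\ref{bracket}, with $A=L$
and $D=T_\C Z$.

If $\theta'$ is another connection, then $h\cdot(\theta'-\theta)=q^*\gamma$ for
a real one-form $\gamma$ on $M_a$. Using $\theta'$ replaces $F$ by
$F+q^*d\gamma$, and hence $r$ by $e^{d\gamma}r$.

Finally, $\pi(\wt L)=q_*(\pi(L)\cap T_\C Z)$. The space $\pi(L)$ is transverse
to $T_\C Z$ by \eqref{onto}, and it contains $\ker q_*$ by the definition of
$\mu$. So neither the intersection nor the projection changes its codimension.
\end{proof}

\section{Generalized K\"ahler structures}

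Two commuting generalized complex structures $\J_1$ and $\J_2$ form a
{\bf generalized K\"ahler structure} if $\cG=-\J_1\J_2$ satisfies
$\langle\cG w,w\rangle>0$ for all real $w\ne0$. We write $L$ and $L_2$ for their
$i$-eigenbundles. The following description is Gualtieri's \cite{Gua,Gua14}; we
include a proof.

\begin{lemma}\label{split}
Given $\J_1$, the generalized K\"ahler structures $(\J_1,\J_2)$ correspond to
the definite splittings $L=\ell_+\oplus\ell_-$ into involutive subbundles, by
the rule $L_2=\ell_+\oplus\ol{\ell_-}$.
\end{lemma}

\begin{proof}
Given $\J_2$, its eigenbundles on $L$ are $\ell_+=L\cap L_2$ and
$\ell_-=L\cap\ol{L_2}$, which are involutive. They are definite because
$\cG=\pm1$ on $\ell_\pm$, and $(\ell_+,\ell_-)=0$ because $L_2$ is isotropic.

Conversely, given the splitting, the bundles $C_\pm=\ell_\pm\oplus\ol{\ell_\pm}$
form a definite splitting of $\TT M$ which is preserved by $\J_1$ and by
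conjugation. Let $\cG=\pm1$ on $C_\pm$. Then $\J_2=\J_1\cG$ satisfies all the
algebraic conditions, and its $i$-eigenbundle is $L_2=\ell_+\oplus\ol{\ell_-}$.
If each of three sections $u,v,w$ lies in one of these two involutive summands,
then two of them lie in the same one. So the alternating expression
$\langle[u,v],w\rangle$ vanishes on sections of $L_2$. Since $L_2=L_2^\perp$,
this bundle is involutive.
\end{proof}

Now let $G$ preserve $(\J_1,\J_2)$, and let $\mu=f+ih$ be a generalized moment
map for $\J_1$. We keep the notation and assumptions of Section 3. There is now
a canonical choice of $\theta$: its horizontal spaces are the orthogonal
complements of the orbits in $TZ$ for the Riemannian metric
$\langle\cG X,Y\rangle$.

The following objects are needed only for the type formula. At $z\in Z$, let
$$
\fp=\{\xi\in\g_\C\mid \xi_\cO(f(z))\in T_+\},\qquad
\fd=\{\xi\in\fp\mid \xi_M(z)\in\pi(L_2)\}.
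$$
Then $\dim\fp=c$. Since $T_+$ is Lagrangian, its fiber at $f(z)$ is the
annihilator of $\fp$ in $\g_\C^*$. Define a bilinear form on $\fd$ by
$$
\sigma(\eta,\xi)=\alpha(\xi_M)+dh^\xi(\eta_M),
\qquad\text{where }\eta_M+\alpha\in L_2 .
$$
It is well defined because $\alpha$ is determined modulo $\pi(L_2)^0$. It is
skew because $L_2$ is isotropic and $h$ is equivariant.

Here is the second reduction theorem.

\begin{proposition}\label{kahler}
Let a compact Lie group $G$ preserve a generalized K\"ahler structure
$(\J_1,\J_2)$ on $M$, and let $\mu=f+ih$ be a generalized moment map for $\J_1$.
Suppose that the action on $Z=f^{-1}(\cO)$ is free. Then $M_a$ carries a
canonical generalized K\"ahler structure $(\wt\J_1,\wt\J_2)$. For every
$z\in Z$,
\begin{align}
\type(\wt\J_1)_{q(z)}&=\type(\J_1)_z,\notag\\
\type(\wt\J_2)_{q(z)}&=\type(\J_2)_z-\tfrac12\dim G-\tfrac12\dim K
  +2\dim\fd-\rank\sigma .\label{type}
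\end{align}
\end{proposition}

\begin{proof}
Proposition~\ref{complex} provides $\wt\J_1$ and its type. Apply
Lemma~\ref{count} to the invariant splitting $L=\ell_+\oplus\ell_-$ determined
by $\J_2$. It shows that the $\ell'_\pm$ are vector bundles over $Z$, and that
their images $\wt\ell_\pm=r(\ell'_\pm)$ are subbundles which form a definite
splitting of $\wt L$. The map $f\colon Z\to\cO$ is a submersion, by
equivariance, so the distributions $D_\pm=df^{-1}(T_\pm)$ are involutive. By
Lemma~\ref{bracket}, with $A=\ell_\pm$ and $D=D_\pm$, the $\wt\ell_\pm$ are
involutive. Lemma~\ref{split} now gives the generalized K\"ahler structure.

It remains to compute the second type. The map $u+\ol v\mapsto ru+\ol{rv}$ is an
isomorphism from $\ell'_+\oplus\ol{\ell'_-}$ to $\wt L_2$, and it acts on vector
parts by $q_*$. So $\type(\wt\J_2)=\dim W$, where $W$ consists of the elements
of $\ell'_+\oplus\ol{\ell'_-}$ whose vector part is $\eta_M$ for some
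$\eta\in\g_\C$.

Take any $X+\alpha\in L_2$, and let $X_1$ and $X_2$ be the vector parts of its
components in $\ell_+$ and $\ol{\ell_-}$. It belongs to
$\ell'_+\oplus\ol{\ell'_-}$ exactly when $df(X_1)$ and $df(X_2)$ lie in $T_+$,
or equivalently, when $df(X)$ and $df(X_1-X_2)$ do. By \eqref{moment} and its
conjugate,
$$
i\,df^\xi(X_1-X_2)=\alpha(\xi_M)+dh^\xi(X).
$$
Since $T_+$ is the annihilator of $\fp$ and $df(\eta_M)=\eta_\cO$, we obtain
$$
W=\{\eta_M+\alpha\in L_2\mid \eta\in\fd,\ \
\alpha(\xi_M)=-dh^\xi(\eta_M)\text{ for all }\xi\in\fp\}.
$$
For a given $\eta\in\fd$, these conditions prescribe $\alpha$ on $\pi(L_2)$ and
on $\fp_M$. The two prescriptions agree on the intersection $\fd_M$ exactly when
$\eta\in\ker\sigma$. In that case $\alpha$ ranges over a coset of
$(\pi(L_2)+\fp_M)^0$. Therefore
$$
\dim W=(\dim\fd-\rank\sigma)+(\type(\J_2)-c+\dim\fd),
$$
which is \eqref{type}.
\end{proof}

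\begin{remark}
When the same connection is used, these are the structures of \cite{LT}. The
zero level in $M\times\cO_{-a}$ used there is the graph of $-f$ over $Z$. On it
the $B$-field restricts to $d(h\cdot\theta)$, and the symplectic form $\omega'$
of $\cO_{-a}$ restricts to $-f^*\omega$. Hence the reduction map of \cite{LT}
sends $u+(U-i\,\iota_U\omega')$, where $u\in L'$ and $U=-df(\pi u)$, to $r(u)$.
If $u\in\ell'_\pm$, this element lies in the corresponding summand for the
product. So the reduced eigenbundles of \cite{LT} contain ours, and the ranks
are equal.
\end{remark}

\section{Examples}

Let $\fk$ be the Lie algebra of $K$, and take $z\in f^{-1}(a)$. In place of
\eqref{type}, \cite[Proposition 4.6]{LT} asserts that the type of $\wt\J_2$ is
\begin{equation}\label{old}
\type(\J_2)_z-\tfrac12\dim G-\tfrac12\dim K
+2\dim\bigl((\fk_\C)_M\cap\pi(L_2)\bigr)_z .
\end{equation}
Thus it has $\fk_\C$ instead of $\fp$, and it omits $\rank\sigma$. If $a$ is
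fixed by $G$, then $\fp=\fk_\C$. If in addition $\dim\fd\le1$, then $\sigma=0$
and the two formulas agree. This covers all circle actions. It also covers the
case $K=G$, $\fd=0$, on which the constructions of \cite[Section 5]{LT} rest. We
now show that both changes are needed in general.

Give $V=\R^4$ the symplectic form $\omega_0=dx_1\wedge dy_1+dx_2\wedge dy_2$,
and let $L=\{X-i\,\iota_X\omega_0\}$. Under the identification $L\cong V_\C$,
the Hermitian form is $-2i\,\omega_0(X,\ol Y)$, of signature $(2,2)$. The
positive definite complex planes form a nonempty open subset of the
Grassmannian, so one of them, $V_+$, is not Lagrangian. Let $V_-$ be its
Hermitian orthogonal complement. Constant subbundles are involutive, so
Lemma~\ref{split} gives a translation invariant generalized K\"ahler structure
on $V$. The plane $\ol{V_-}$ is the $\omega_0$-orthogonal of the symplectic
plane $V_+$. Hence $\pi(L_2)=V_++\ol{V_-}=V_\C$, that is, $\J_2$ has type $0$.

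\begin{example}
Divide $V$ by integer translations in $x_1$ and $x_2$, and let $M$ be the
product of the result with the K\"ahler manifold $\C$. Then $\J_2$ has type $1$
on $M$, and $\pi(L_2)$ contains $V_\C$. The two-torus acts freely by
translations in $x_1$ and $x_2$, with real moment map $(y_1,y_2)$. Formula
\eqref{old} gives the type $1-1-1+4=3$. This is impossible, since $M_0=\C$ has
real dimension $2$. Here $\fp=\fk_\C$, so the term $\rank\sigma$ cannot be
omitted.
\end{example}

\begin{example}
Let $G=SU(3)$ act by left multiplication on the space $E$ of complex $3\times3$
matrices, regarded as a real Euclidean space. Tensoring $\omega_0$ with the
inner product, and $V_\pm$ with $E$, gives an invariant generalized K\"ahler
structure on $V\otimes_\R E=E^4$ for which $\J_2$ has type $0$. The action is
linear and symplectic, so it has a quadratic moment map $f$. Let $M$ be the open
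set on which the first of the four matrices is invertible. The action on $M$ is
free, so $f(M)$ is open and contains a point $a$ whose stabilizer is a maximal
torus. Formula \eqref{old} gives the type $0-4-1+4=-1$. Subtracting a rank
cannot repair this, so $\fk_\C$ cannot take the place of $\fp$. The correct
value is $5-\rank\sigma$.
\end{example}

\end{document}
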